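\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{majortheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{formula}{Formula}

\begin{document}

\title[Moment inequalities by projection]
{Moment inequalities for equilibrium measures by projection to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{capacity, equilibrium measure, logarithmic potential,
convex order, extremal problem}

\subjclass[2020]{Primary 31A15. Secondary 30C85, 60E15.}

\begin{abstract}
Baernstein, Laugesen and Pritsker proved that, for fixed capacity and
centroid, a real interval minimizes convex moments of equilibrium
measure among compact subsets of the real line, and maximizes convex
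moments of the real coordinate among plane continua. We deduce both
theorems, with their strict inequality statements, from one
elementary lemma about measures on the line. For continua, the
inequality $|\Real z|\leq |z|$ takes the place of the $*$-function.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{introduction}

Write $\mu_K$ for the equilibrium measure of a compact set
$K\subset\C$ of positive logarithmic capacity. The point
$\int z\,d\mu_K(z)$ is known as the \emph{conformal centroid} of $K$.
After a dilation and a translation, we can arrange that
\begin{equation}\label{normal}
\capac(K)=1, \qquad \int_K z\,d\mu_K(z)=0 .
\end{equation}
The real interval with this normalization is
$$L=[-2,2].$$

This note gives a short proof of the two main results of Baernstein,
Laugesen and Pritsker \cite{BLP}, which compare the moments of
$\mu_K$ with those of $\mu_L$.

\begin{majortheorem}\label{Kreal}
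Let $K$ be a compact subset of $\R$ satisfying \eqref{normal}, and
let $\phi:\R\to\R$ be convex. Then
\[
\int_K \phi(\Real z)\,d\mu_K(z)\geq \int_L \phi(\Real z)\,d\mu_L(z).
\]
The inequality is strict when $\capac(K\setminus L)>0$ and $\phi$ is
not linear on $L$.
\end{majortheorem}

\begin{majortheorem}\label{Kconn}
Let $K$ be a compact connected subset of $\C$ satisfying
\eqref{normal}, and let $\phi:\R\to\R$ be convex. Then
\[
\int_K \phi(\Real z)\,d\mu_K(z)\leq \int_L \phi(\Real z)\,d\mu_L(z).
\]
The inequality is strict when $K\neq L$ and $\phi$ is not linear on
$L$.
\end{majortheorem}

The two inequalities point in opposite directions, but they have the
same cause. Of two probability measures on the line with equal means,
the one with the smaller logarithmic potential is the less spread
out, in the precise sense of Lemma~\ref{comparison} below. In
Theorem~\ref{Kreal} the smaller potential belongs to $\mu_L$. In
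Theorem~\ref{Kconn} it belongs to the projection of $\mu_K$ onto the
real axis, since projection shortens distances.

The proofs in \cite{BLP} use Green's formula to reduce each theorem
to the sign of a function on $\R$. That function is extended to the
upper half plane and estimated by the maximum principle and Hopf's
lemma. For Theorem~\ref{Kconn} the extension is a variant of
Baernstein's $*$-function \cite{Ba}, and most of the work goes into
locating the extremal sets in its definition, controlling it at
infinity, and proving it subharmonic. Clark and Laugesen \cite{CL}
also adapt the $*$-function method, to obtain related moment
inequalities in higher dimensions.

From \cite{BLP} we keep the auxiliary function (theirs is $-\pi$
times our $w$) and the idea of examining it at an extreme point, but
we use none of that paper's results. Testing convex inequalities
against $|x-t|$ is classical; see \cite[\S3.A]{SS}. Our Formula is a
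truncation of the usual second difference expression for
$(-d^2/dx^2)^{1/2}$, found for instance in \cite[\S3]{DPV}, and we use
it as in the standard maximum principle for that operator. This step
is the one-dimensional counterpart of the Hopf lemma argument in
\cite{BLP}. Projection is a familiar tool for estimating capacity,
going back to P\'olya; see \cite[\S5.3]{Ran}. What is new here, to our
knowledge, is Lemma~\ref{comparison} and the observation that it
applies to the projected measure. As a result, no function has to be
extended or rearranged.

The Formula and the lemma are proved in \S\ref{prelims}.
Theorem~\ref{Kreal} follows in \S\ref{Kreal_proof}, and
Theorem~\ref{Kconn} in \S\ref{Kconn_proof}.

\section{\bf Preliminaries from potential theory}
\label{prelims}

The potential of a compactly supported probability measure $\mu$ is
$$U_\mu(z)=\int \log|z-\zeta|\,d\mu(\zeta)\in[-\infty,\infty),
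\quad z\in\C.$$
For a compact set $K$ of capacity $1$, put $g_K=U_{\mu_K}$. We need
three textbook facts.
\begin{itemize}
\item[(a)] $g_K\geq 0$ on $\C$, and $g_K=0$ on $K$ apart from a set
of capacity zero. This is Frostman's theorem
\cite[Theorem~3.3.4]{Ran}.
\item[(b)] If $K$ is connected, then $g_K=0$ at every point of $K$.
This is the regularity of continua for the Dirichlet problem
\cite[\S4.2]{Ran}.
\item[(c)] The measure $d\mu_L=dx/(\pi\sqrt{4-x^2})$ has support $L$
and mean $0$. Its potential $g_L$ is zero on $L$ and positive on
$\C\setminus L$.
\end{itemize}

For the rest of this section, $\mu$ and $\nu$ are compactly supported
probability measures on $\R$. Define the continuous function
$$w(x)=\int |x-t|\,d\nu(t)-\int |x-t|\,d\mu(t),\quad x\in\R.$$
Its second differences determine the difference of the two
potentials.

\begin{formula}
Let $x\in\R$ satisfy $U_\nu(x)>-\infty$, and let $R>0$ be such that
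$[x-R,x+R]$ contains both supports. Then
\[
\int_0^R \frac{w(x+h)+w(x-h)-2w(x)}{2h^2}\,dh
= U_\mu(x)-U_\nu(x)+\frac{w(x)}{R},
\]
where the value $-\infty$ is allowed.
\end{formula}

\begin{proof}
For real $y$ with $|y|\leq R$,
\begin{align*}
\int_0^R \frac{|y+h|+|y-h|-2|y|}{2h^2}\,dh
&=\int_{|y|}^R\frac{h-|y|}{h^2}\,dh\\
&=-\log|y|+\frac{|y|}{R}+\log R-1 ,
\end{align*}
all three expressions being $+\infty$ when $y=0$. Put $y=x-t$ and
integrate against $d\nu(t)$, and separately against $d\mu(t)$. The
integrand on the left is nonnegative, so the order of integration may
be changed. The result for $\nu$ is finite, and subtracting from it
the result for $\mu$ gives the Formula.
\end{proof}

Let $[a,b]$ be the smallest interval (possibly a point) containing
$\supp\mu$, and let $J$ be the smallest interval containing both
supports.

\begin{lemma}\label{comparison}
Assume that $\mu$ and $\nu$ have the same mean, and that
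\begin{equation}\label{hyp}
U_\mu\leq 0\leq U_\nu \quad\text{on } [a,b].
\end{equation}
Then $\int\phi\,d\mu\leq\int\phi\,d\nu$ for each convex
$\phi:\R\to\R$. The inequality is strict when $\mu\neq\nu$ and $\phi$
is not linear on $J$.
\end{lemma}

\begin{proof}
We may assume $\mu\neq\nu$. We shall show that $w>0$ on the interior
$J^\circ$ of $J$.

Linear functions have the same integral against $\mu$ as against
$\nu$. Since $|y|=2y^+-y$, it follows that
\[
w(x)=
\begin{cases}
2\int (t-x)^+\,d\nu(t), & x\geq b,\\[2pt]
2\int (x-t)^+\,d\nu(t), & x\leq a.
\end{cases}
\]
Thus $w\geq0$ on $\R\setminus[a,b]$, and $w>0$ on
$J^\circ\setminus[a,b]$.

Now let $x$ minimize $w$ over $[a,b]$, and suppose $w(x)\leq0$. Then
$x$ minimizes $w$ over all of $\R$. The integrand in the Formula is
therefore nonnegative, while the right side is at most $0$ by
\eqref{hyp}. Hence $w(x\pm h)=w(x)$ for $0<h<R$, and since $R$ can be
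arbitrarily large, $w$ is constant. This is impossible, because
$w''=2(\nu-\mu)\neq0$ as a distribution. So $w>0$ on $[a,b]$ as well.

Finally, $\phi''$ is a nonnegative measure, finite on $J^\circ$, and
for $t\in J$ the function $\phi(t)$ differs from
$\frac12\int_{J^\circ}|x-t|\,d\phi''(x)$ by a linear function.
Consequently
$$\int\phi\,d\nu-\int\phi\,d\mu=\frac12\int_{J^\circ} w\,d\phi''\geq0 .$$
Equality forces $\phi''(J^\circ)=0$, which means that $\phi$ is
linear on $J$.
\end{proof}

\section{\bf Proof of Theorem~\ref{Kreal}}
\label{Kreal_proof}

Take $\mu=\mu_L$ and $\nu=\mu_K$. Both have mean $0$, and
$[a,b]=L\subset J$. On $L$ we have $g_L=0\leq g_K$ by (c) and (a), so
Lemma~\ref{comparison} gives the inequality.

If $\phi$ is not linear on $L$, the lemma shows that equality
requires $\mu_K=\mu_L$. In that case $g_K=g_L>0$ on $K\setminus L$,
and so $K\setminus L$ has capacity zero by (a). \qed

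\section{\bf Proof of Theorem~\ref{Kconn}}
\label{Kconn_proof}

Let $\mu$ be the image of $\mu_K$ under the map $z\mapsto\Real z$,
and take $\nu=\mu_L$. Again both have mean $0$, and $L\subset J$. For
every $z\in K$, fact (b) gives
\begin{equation}\label{project}
U_\mu(\Real z)=\int_K\log|\Real(z-\zeta)|\,d\mu_K(\zeta)
\leq\int_K\log|z-\zeta|\,d\mu_K(\zeta)=0 .
\end{equation}
Because $K$ is connected, $\{\Real z:z\in K\}$ is a compact interval
or a point. It contains $\supp\mu$, and hence contains $[a,b]$. Thus
$U_\mu\leq0\leq g_L$ on $[a,b]$, and Lemma~\ref{comparison} gives the
inequality.

If $\phi$ is not linear on $L$, the lemma shows that equality
requires $\mu=\mu_L$. Assume this, and fix $z\in K$. The left side of
\eqref{project} is now $g_L(\Real z)\geq0$, so both integrals in
\eqref{project} are zero. It follows that $\Real z\in L$, by (c), and
that $\Imag\zeta=\Imag z$ for $\mu_K$-almost every $\zeta$. Hence
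$$\Imag z=\Imag\int_K\zeta\,d\mu_K(\zeta)=0 .$$
This proves $K\subset L$. But then $\mu_K=\mu=\mu_L$, whose support
is all of $L$, and so $K=L$. \qed

\end{document}
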